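\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}

\title{Cones over atriodic tree-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

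\begin{document}

\begin{abstract}
We show that the cone over a tree-like continuum has the fixed point property whenever the continuum contains no simple triod. This covers all atriodic tree-like continua, and answers a question of Oversteegen and Rogers about the cone over their tree-like continuum with a fixed-point-free map. By the same method, we obtain the fixed point property for the hyperspace of subcontinua of every tree-like continuum whose proper subcontinua are arcs.
\end{abstract}

\maketitle

\section*{Introduction}

A continuum is \emph{tree-like} if it admits maps to finite trees with arbitrarily small fibres. The fixed point theory of these spaces has been guided by the questions in Bing's survey \cite{Bing}. Bellamy found the first tree-like continuum without the fixed point property (\cite{Bellamy}), and Oversteegen and Rogers soon gave an example which is atriodic (\cite{OR80}). In particular, their continuum contains no \emph{simple triod}, that is, no copy of the letter T.

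Passing to the cone makes a continuum contractible, but this does not guarantee fixed points. The standard example is the cone over a circle with a ray spiralling onto it (\cite{Knill,Bing}). Bing asked whether cones over tree-like continua have the fixed point property, and Illanes showed that in general they do not (\cite{IllanesCone}). In the positive direction, Marsh treated continua whose span vanishes in a suitable sense (\cite{Marsh}). However, atriodic tree-like continua can have positive span (\cite{Ingram}), and so does every continuum with a fixed-point-free map.

Oversteegen and Rogers asked whether the cone over their continuum has the fixed point property (Problem 41 in the list of continuum theory problems in \cite{Pearl}).\footnote{We take the question to refer to the atriodic continuum of \cite{OR80}. Further examples were given in \cite{OR82}. We make no claim about examples which contain a simple triod.} As far as we know, this has remained open. We answer it by a theorem which uses nothing about the construction of the example.

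\begin{introthm}[Theorem \ref{thm: cone}]\label{intro: cone}
Let $X$ be a tree-like continuum which contains no simple triod. Then the cone over $X$ has the fixed point property.
\end{introthm}

\begin{introcor}[Corollary \ref{cor: OR}]
The cone over every atriodic tree-like continuum has the fixed point property. In particular, this holds for the continuum of Oversteegen and Rogers.
\end{introcor}

Neither hypothesis of Theorem \ref{intro: cone} can be dropped: the circle with a spiral contains no simple triod, and the example of Illanes is tree-like.

There is a parallel problem for the hyperspace $C(X)$ of subcontinua of $X$ (see \cite[Chapter VII]{NadlerHyp}). This space has the fixed point property when $X$ is chainable (\cite{Segal}), and more generally under a vanishing span hypothesis (\cite{BEM}). It fails to have it for the circle with a spiral (\cite{Rogers}) and for some tree-like continua (\cite{IllanesHyp}). We consider \emph{arc continua}, that is, continua all of whose proper subcontinua are arcs or points. This class contains Ingram's continuum of positive span, as well as tree-like continua without the fixed point property (see \cite{Minc}).

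\begin{introthm}[Theorem \ref{thm: hyperspace}]
Let $X$ be a tree-like arc continuum. Then $C(X)$ has the fixed point property.
\end{introthm}

Both results come from a statement about how rays fold. Given a map $\gamma\colon[0,\infty)\to X$, imagine two walkers on $[0,\infty)$ who start together and whose images under $\gamma$ must stay at distance less than $\epsilon$. Let $\DD_\epsilon$ be the set of pairs of positions they can reach. On the spiral around a circle, the walkers can never get far from each other when $\epsilon$ is small. The situation in our setting is the opposite.

\begin{introthm}[Theorem \ref{thm: folding}]\label{intro: folding}
Let $X$ be a tree-like continuum which contains no simple triod, and let $\gamma\colon[0,\infty)\to X$ be a map such that all limit points of the sequence $(\gamma[n,n+1])_n$ in $C(X)$ are arcs or points. Then for every $\epsilon>0$ and $k\in\mathbb N$ there are $t,s_1,\ldots,s_k\geq 0$ with $(t,s_i)\in\DD_\epsilon$ for all $i$ and $|s_i-s_j|>k$ for $i\neq j$.
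\end{introthm}

To apply this, we follow an arc component in the direction in which a fixed-point-free map pushes it, as in the classical pursuit arguments described in \cite{Bing}. The direction is measured by a winding number, which is defined for pairs of nearby points and is constant on $\DD_\epsilon$. Its non-vanishing forces the image of the cone segment over $\gamma(t)$ to pass over $\gamma(s)$ whenever $(t,s)\in\DD_\epsilon$. Uniform continuity limits the number of distant parts of the ray which one segment can visit, and this contradicts Theorem \ref{intro: folding}.

The paper has four sections. Section \ref{sect: prelim} describes the arc components and the winding number. In Section \ref{sect: folding} we prove Theorem \ref{intro: folding}. We then treat cones in Section \ref{sect: cones} and hyperspaces in Section \ref{sect: hyperspaces}.

\section{Arc components and crossing numbers}\label{sect: prelim}

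A continuum is a non-empty compact connected metric space, and maps are continuous. From now on, we allow an arc to be a single point. We write $d$ for the metric on a continuum $X$ and $d_H$ for the Hausdorff metric on the compact space $C(X)$. For non-degenerate $X$, a \emph{Whitney map} is a map $\mu\colon C(X)\to[0,1]$ which vanishes on points, satisfies $\mu(X)=1$, and is strictly increasing with respect to inclusion. Whitney maps always exist, and any two nested subcontinua are joined by an increasing path in $C(X)$ (see \cite{NadlerHyp}).

We use two standard facts from \cite[Chapter VIII]{NadlerCont}. First, a continuum is locally connected if and only if, for every $\delta>0$, it is a finite union of subcontinua of diameter at most $\delta$. In particular, images of paths and connected finite unions of arcs are locally connected. Second, a locally connected continuum with no simple triod is an arc or a simple closed curve.

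\begin{lemma}\label{lemma: arcs}
Let $X$ be a tree-like continuum which contains no simple triod, and let $L$ be an arc component of $X$.
\begin{enumerate}
\item Every locally connected subcontinuum of $X$ is an arc.
\item There are a closed interval $J\subseteq\mathbb R$, possibly unbounded or degenerate, and a continuous bijection $\gamma\colon J\to L$ such that the arcs in $L$ are exactly the images of the compact subintervals of $J$.
\item If $[t,\infty)\subseteq J$, then $\gamma[t,\infty)$ is not contained in an arc, and $\gamma$ has no limit at $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tree-like continuum contains no simple closed curve, which gives (i).

For (ii), fix $p\in L$. The union of two non-degenerate arcs with endpoint $p$ is an arc by (i), so the two are either nested or meet only in $p$. Since there is no simple triod, the non-degenerate arcs with endpoint $p$ form at most two chains under inclusion. A Whitney map is strictly increasing on each chain, so each chain has a largest element or a cofinal increasing sequence. Parametrising the union of each chain by a compact interval or a half-line, respectively, we obtain $\gamma$. Any arc in $L$ is the unique arc between its endpoints $\gamma(a)$ and $\gamma(b)$, so it equals $\gamma[a,b]$.

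The first assertion of (iii) follows from (ii) and injectivity. If $\gamma$ had a limit at $\infty$, then the closure of $\gamma[t,\infty)$ would be the image of a path, and hence an arc.
\end{proof}

The inverse of $\gamma$ need not be continuous. However, it is continuous on every arc in $L$, and so $\gamma^{-1}\circ f$ is continuous whenever $f$ maps a locally connected continuum into $L$.

\begin{definition}
A \emph{descending path} is a map $F=(F_1,F_2)\colon[0,1]\to\mathbb R^2\setminus\{0\}$ with $F_2(0)\geq0$ and $F_2(1)<0$. Let $\vartheta$ be the continuous argument of $F$ with $\vartheta(0)\in[0,\pi]$. The \emph{crossing number} of $F$ is the integer $w(F)$ determined by
\[
(2w(F)-1)\pi<\vartheta(1)<2w(F)\pi.
\]
\end{definition}

\begin{lemma}\label{lemma: crossing}
The crossing number is invariant under homotopies through descending paths, and it has the following properties.
\begin{enumerate}
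\item $w(-F_1,F_2)=1-w(F_1,F_2)$.
\item If $F_1\geq0$ wherever $F_2=0$, then $w(F)=0$.
\item If $F_1(1)>0$ and $w(F)\neq0$, then there is a point at which $F_1=0$ and $F_2<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a homotopy, $\vartheta(1)$ varies continuously and avoids $\pi\mathbb Z$. For (i), the argument of $(-F_1,F_2)$ is $\pi-\vartheta$. In (ii), the argument stays in $(-\pi,\pi)$. If the conclusion of (iii) fails, then the argument stays in $(-\pi/2,3\pi/2)$. Since $F_1(1)>0$, it ends in $(-\pi/2,0)$, so $w(F)=0$.
\end{proof}

\section{Folding of rays}\label{sect: folding}

\begin{definition}
For a map $\gamma\colon[0,\infty)\to X$ and $\epsilon>0$, let
\[
\CC_\epsilon=\{(t,s)\in[0,\infty)^2 : d(\gamma(t),\gamma(s))<\epsilon\},
\]
and let $\DD_\epsilon$ be the path component of $\CC_\epsilon$ which contains the diagonal.
\end{definition}

Note that $\DD_\epsilon$ is symmetric. We will produce points of $\DD_\epsilon$ far from the diagonal by finding a near return of $\gamma$ and turning it into a fold. The first step is the only place where we use maps to trees. It rests on the familiar fact that the intersection graph of a family of subtrees is chordal (\cite{Gavril}).

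\begin{lemma}\label{lemma: return}
Let $X$ be a tree-like continuum, $m\in\mathbb N$ and $\delta>0$. There is $N\in\mathbb N$ such that for every map $\gamma\colon[0,N]\to X$ there are $a,b\in[0,N]$ with $m\leq b-a\leq3m$ and $d(\gamma(a),\gamma(b))<\delta$.
\end{lemma}

\begin{proof}
Let $p\colon X\to T$ be a map to a finite tree whose fibres have diameter less than $\delta$, and give $T$ a path metric. By compactness, there is $\kappa>0$ such that $d(x,y)\geq\delta$ implies $d_T(p(x),p(y))>2\kappa$.

Suppose that $\gamma\colon[0,N]\to X$ admits no such $a$ and $b$. For integers $i\geq0$ with $(i+1)m\leq N$, let $T_i$ be the closed $\kappa$-neighbourhood of $p(\gamma[im,(i+1)m])$. These are subtrees with $T_i\cap T_{i+1}\neq\emptyset$ and $T_i\cap T_{i+2}=\emptyset$.

We claim that $T_i\cap T_j=\emptyset$ whenever $j-i\geq2$. Otherwise, take a counterexample with $j-i$ minimal, so that $j-i\geq3$. Then the intersection of the two subtrees $T_i$ and $T_{i+1}\cup\ldots\cup T_j$ is the union of the non-empty closed sets $T_i\cap T_{i+1}$ and $T_i\cap T_j$. These are disjoint by minimality. This is impossible, since the intersection of two subtrees is connected.

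Hence the points $p(\gamma(2im))$, for $(2i+1)m\leq N$, are at mutual distance greater than $\kappa$. As $T$ is compact, this bounds $N$ independently of $\gamma$.
\end{proof}

The second step uses the mountain climbing theorem (\cite{Whittaker}). It states that if $f_1,f_2\colon[0,1]\to[0,1]$ are piecewise linear maps with no constant pieces which fix $0$ and $1$, then $f_1\circ g_1=f_2\circ g_2$ for some maps $g_1,g_2\colon[0,1]\to[0,1]$ which fix $0$ and $1$.

\begin{lemma}\label{lemma: mountain}
Let $f\colon[t,s]\to\mathbb R$ be a map with $f(t)=f(s)=\min f$, and let $\kappa>0$. Then $(t,s)$ is joined to the diagonal by a path in
\[
\{(t',s')\in[t,s]^2 : |f(t')-f(s')|<\kappa\}.
\]
\end{lemma}

\begin{proof}
Choose a piecewise linear map $f'$ with $\|f-f'\|_\infty<\kappa/2$ which has no constant pieces, attains its minimum exactly at $t$ and $s$, and attains its maximum at a single point $c$. The mountain climbing theorem, applied on $[t,c]$ and $[c,s]$, gives a path from $(t,s)$ to $(c,c)$ along which $f'$ takes equal values at the two coordinates.
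\end{proof}

In the rest of this section, $X$ is a tree-like continuum with no simple triod, and $\gamma\colon[0,\infty)\to X$ is a map satisfying the following condition:
\begin{equation}\label{eq: limits}
\text{every limit point of $(\gamma[n,n+1])_{n\in\mathbb N}$ in $C(X)$ is an arc.}
\end{equation}
By Lemma \ref{lemma: arcs}(i), the same is then true for $(\gamma[n,n+R])_{n\in\mathbb N}$, for every $R\in\mathbb N$.

\begin{prop}\label{prop: onefold}
For every $\epsilon>0$ and $R\in\mathbb N$ there is $N\in\mathbb N$ with the following property. Every interval $S\subseteq[N,\infty)$ of length $N$ contains points $t,s$ with $s-t\geq R$ such that $(t,s)$ is joined to the diagonal by a path in $\CC_\epsilon\cap S^2$.
\end{prop}

\begin{proof}
For $q\in\mathbb N$, call a pair $(\psi,V)$ a \emph{$q$-chart} if $\psi\colon X\to[0,1]$ is a map, $V\subseteq X$ is open, and
\begin{equation}\label{eq: chart}
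x,y\in V \ \text{ and } \ |\psi(x)-\psi(y)|<3/q \quad\implies\quad d(x,y)<\epsilon.
\end{equation}
If $E\subseteq X$ is an arc, Tietze's theorem gives a map $\psi\colon X\to[0,1]$ which is injective on $E$. By compactness, $(\psi,V)$ is then a $q$-chart for some neighbourhood $V$ of $E$ and all large $q$.

Let $\mathcal K_0$ be the set of limit points of $(\gamma[n,n+R])_n$, and let
\[
\mathcal K=\{E\cup E' : E,E'\in\mathcal K_0,\ E\cap E'\neq\emptyset\}.
\]
This is a compact subset of $C(X)$ consisting of arcs. Being contained in a given open set is an open condition in $C(X)$. Hence there is a single $q$ such that every member of $\mathcal K$ is contained in $V$ for some $q$-chart $(\psi,V)$. Put $r=3^{q+1}$ and $m=(r+1)R$.

Suppose that the proposition fails, as witnessed by intervals $S_n\subseteq[n,\infty)$ of length $n$. By Lemma \ref{lemma: return}, for large $n$ there are $a_n,b_n\in S_n$ with
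\[
m\leq b_n-a_n\leq3m\qquad\text{and}\qquad d(\gamma(a_n),\gamma(b_n))\to0.
\]
Choose consecutive intervals $I_{n,1},\ldots,I_{n,r}\subseteq[a_n,b_n]$ of length $R$ with integer endpoints. After passing to a subsequence, we may assume that $\gamma(a_n)$ and $\gamma(b_n)$ converge to a point $x$, that $\gamma[a_n,b_n]$ converges to a continuum $E$, and that $\gamma(I_{n,j})$ converges to some $E_j\in\mathcal K_0$ for each $j$. Since $b_n-a_n$ is bounded, $E$ is an arc by \eqref{eq: limits}. It contains $x$ and all the $E_j$.

Suppose first that $x\notin E_j$ for some $j$. Take a $q'$-chart $(\psi,V)$, for some $q'$, with $E\subseteq V$ and $\psi$ injective on $E$. Replacing $\psi$ by $1-\psi$ if necessary, we can find $c$ with $\psi(x)<c<\min\psi(E_j)$. For large $n$, we have $\gamma[a_n,b_n]\subseteq V$, and the map $\psi\circ\gamma$ is less than $c$ at $a_n$ and $b_n$ and greater than $c$ on $I_{n,j}$. Thus there is an interval $[t,s]$ with $I_{n,j}\subseteq[t,s]\subseteq[a_n,b_n]$ on which $\psi\circ\gamma\geq c$, with equality at both endpoints. By Lemma \ref{lemma: mountain} and \eqref{eq: chart}, the point $(t,s)$ is joined to the diagonal in $\CC_\epsilon\cap S_n^2$. Since $s-t\geq R$, this is a contradiction.

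Suppose now that $x\in E_j$ for all $j$. Then the arc $E_1\cup\ldots\cup E_r$ is the union of two of the $E_j$, namely two which contain its endpoints. So it belongs to $\mathcal K$, and there are a $q$-chart $(\psi,V)$ and a large $n$ with $\gamma(I_{n,j})\subseteq V$ for all $j$. Put
\[
c_j=\Big\lfloor q\min_{I_{n,j}}\psi\circ\gamma\Big\rfloor\in\{0,1,\ldots,q\}.
\]
We claim that there are $i,j$ with $j-i\geq2$ and $c_i=c_j\leq c_l$ for all $i<l<j$. In fact, this holds for any sequence of at least $3^v$ integers taking at most $v$ values. It is clear for $v=1$, and also whenever the least value occurs at two non-adjacent places. Otherwise, deleting the at most two occurrences of the least value leaves a block of at least $3^{v-1}$ consecutive terms taking at most $v-1$ values, and we conclude by induction.

Let $t\in I_{n,i}$ and $s\in I_{n,j}$ be points at which the respective minima are attained, so that $s-t\geq R$. On $[t,s]$ we have $\psi\circ\gamma\geq c_i/q$. Hence
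\[
f=\max\big(\psi\circ\gamma,\ (c_i+1)/q\big)
\]
is within $1/q$ of $\psi\circ\gamma$ on $[t,s]$, and it attains its minimum at both endpoints. Lemma \ref{lemma: mountain} with $\kappa=1/q$, together with \eqref{eq: chart}, again joins $(t,s)$ to the diagonal in $\CC_\epsilon\cap S_n^2$. This contradiction finishes the proof.
\end{proof}

Since long folds occur in every sufficiently long and late interval, we can place one fold inside another.

\begin{theorem}\label{thm: folding}
Let $X$ be a tree-like continuum which contains no simple triod, and let $\gamma\colon[0,\infty)\to X$ be a map satisfying \eqref{eq: limits}. Then for every $\epsilon>0$ and $k\in\mathbb N$ there are $t,s_1,\ldots,s_k\geq0$ with $(t,s_i)\in\DD_\epsilon$ for all $i$ and $|s_i-s_j|>k$ for $i\neq j$.
\end{theorem}

\begin{proof}
We show by induction on $l$ that there is $N_l\in\mathbb N$ such that every interval $S\subseteq[N_l,\infty)$ of length $N_l$ contains points $t,s_1,\ldots,s_l$ with $(t,s_i)\in\DD_\epsilon$ and $|s_i-s_j|>k$ for $i\neq j$. For $l=1$, take $s_1=t$.

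Given $N_l$, put $R=N_l+k+1$, and let $N_{l+1}\geq N_l$ be given by Proposition \ref{prop: onefold} for $\epsilon$ and $3R$. Let $S\subseteq[N_{l+1},\infty)$ be an interval of length $N_{l+1}$. There is a path in $\DD_\epsilon\cap S^2$ along which the difference of the coordinates goes from $0$ to at least $3R$. Consider the part of this path after the last moment at which the difference equals $R$. Along it, the difference is at least $R$ and grows by at least $2R$, so one of the two coordinates sweeps out an interval of length at least $R$. By symmetry of $\DD_\epsilon$, there is therefore an interval $I\subseteq S$ of length $N_l$ such that every $t\in I$ admits $s\in S$ with $(t,s)\in\DD_\epsilon$ and $|s-t|\geq R$.

The induction hypothesis gives $t,s_1,\ldots,s_l\in I$. Let $s_{l+1}$ be a point $s$ as above for this $t$. Then $|s_{l+1}-s_i|\geq R-N_l>k$ for all $i\leq l$, as required.
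\end{proof}

\section{Cones}\label{sect: cones}

Let $\Cone(X)$ be the quotient of $X\times[0,1]$ obtained by collapsing $X\times\{1\}$ to the vertex $v$. We write $\operatorname{ht}\colon\Cone(X)\to[0,1]$ for the height and $\operatorname{pr}\colon\Cone(X)\setminus\{v\}\to X$ for the projection. We first show that a fixed-point-free map produces a ray with a bounded amount of folding.

\begin{prop}\label{prop: coneray}
Let $X$ be a tree-like continuum which contains no simple triod, and suppose that $g\colon\Cone(X)\to\Cone(X)$ has no fixed point. Then there are $\epsilon>0$ and a map $\gamma\colon[0,\infty)\to X$ with no limit at $\infty$ for which the following holds. For every $\delta>0$ there is $N(\delta)\in\mathbb N$ such that, for every $t\geq0$, the set
\[
\{s\geq0 : (t,s)\in\DD_\epsilon\}
\]
is covered by at most $N(\delta)$ compact intervals $I$ with $\diam\gamma(I)<\delta$.
\end{prop}

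\begin{proof}
Since $g(v)\neq v$, there are $h_1<h_2<1$ such that
\begin{equation}\label{eq: top}
\operatorname{ht}(z)\geq h_1\quad\implies\quad\operatorname{ht}(g(z))<h_1.
\end{equation}
By compactness, there is $\epsilon>0$ such that
\begin{equation}\label{eq: epsilon}
g(x,h)\neq(y,h)\qquad\text{whenever $h\leq h_1$ and $d(x,y)<\epsilon$.}
\end{equation}
Let $L$ be the arc component of $\operatorname{pr}(g(v))$, let $\gamma\colon J\to L$ be as in Lemma \ref{lemma: arcs}, and write $\operatorname{pr}(g(v))=\gamma(t_0)$.

Define $\Gamma\colon J\times[0,1]\to\Cone(X)$ by $\Gamma(t,h)=g(\gamma(t),h)$. Let $U$ be the set of points at which $\Gamma\neq v$ and $\operatorname{pr}\circ\Gamma\in L$. As $J\times[0,1]$ is locally path connected, $U$ is a union of components of the open set $\{\Gamma\neq v\}$. In particular, $U$ is open and $\Gamma=v$ on its boundary. It follows that
\[
\eta=\begin{cases}\operatorname{ht}\circ\,\Gamma&\text{on }U,\\ 1&\text{off }U\end{cases}
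\]
is continuous on $J\times[0,1]$. By the comment after Lemma \ref{lemma: arcs}, the function $\tau=\gamma^{-1}\circ\operatorname{pr}\circ\,\Gamma$ is continuous on $U$.

By \eqref{eq: top}, the connected set $J\times[h_1,1]$ is contained in $U$, and $\eta<h_1$ on it. Hence $\eta(t,h)=h$ is only possible if $h<h_1$, and
\begin{equation}\label{eq: low}
\eta(t,h)\leq h\quad\implies\quad\eta(t,h)<h_1.
\end{equation}

For $t,s\in J$ and $h\in[0,1]$, put
\[
F_{t,s}(h)=\Big(\big(h_2-\eta(t,h)\big)_+\big(s-\tau(t,h)\big),\ \eta(t,h)-h\Big),
\]
where the first coordinate is $0$ off $U$. This is continuous in $(t,s,h)$, because the closed set $\{\eta\leq h_2\}$ is contained in $U$. If $F_{t,s}(h)=0$, then $\eta(t,h)=h<h_1$ and $\tau(t,h)=s$, which means that $g(\gamma(t),h)=(\gamma(s),h)$. By \eqref{eq: epsilon}, $F_{t,s}$ is therefore a descending path whenever $d(\gamma(t),\gamma(s))<\epsilon$.

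By homotopy invariance, $w(F_{t,t})$ does not depend on $t\in J$. Reversing the parametrisation of $L$ changes the sign of the first coordinate of $F_{t,t}$. So, by Lemma \ref{lemma: crossing}(i), we may assume that $w(F_{t,t})\neq0$. If $J$ had a largest element $e$, then the first coordinate of $F_{e,e}$ would be non-negative, contrary to Lemma \ref{lemma: crossing}(ii). Hence $J$ is unbounded above. After a translation, we may assume that $t_0<0$, so that $[0,\infty)\subseteq J$. By Lemma \ref{lemma: arcs}(iii), $\gamma$ has no limit at $\infty$. We form $\DD_\epsilon$ with respect to the restriction of $\gamma$ to $[0,\infty)$.

Let $(t,s)\in\DD_\epsilon$. Then $w(F_{t,s})\neq0$ by homotopy invariance. Moreover, the first coordinate of $F_{t,s}(1)$ is positive, since $\tau(t,1)=t_0<s$. By Lemma \ref{lemma: crossing}(iii) and \eqref{eq: low}, there is $h$ with $\eta(t,h)<h_1$ and $\tau(t,h)=s$. Thus
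\begin{equation}\label{eq: visit}
\{s:(t,s)\in\DD_\epsilon\}\subseteq\{\tau(t,h): h\in[0,1],\ \eta(t,h)<h_1\}.
\end{equation}

Finally, let $\delta>0$. The map $(x,h)\mapsto g(x,h)$ is uniformly continuous on $X\times[0,1]$, and $\operatorname{pr}$ is uniformly continuous on $\{\operatorname{ht}\leq h_2\}$. We can therefore divide $[0,1]$ into $N(\delta)$ compact intervals $H$, independently of $t$, with the following property. If $\Gamma(\{t\}\times H)$ contains a point of height less than $h_1$, then it lies in $\{\operatorname{ht}\leq h_2\}$ and its projection has diameter less than $\delta$. So if $\eta(t,h)<h_1$ for some $h\in H$, then $\{t\}\times H\subseteq U$, and $I=\tau(\{t\}\times H)$ is a compact interval with $\diam\gamma(I)<\delta$. By \eqref{eq: visit}, the intersections of these intervals with $[0,\infty)$ give the required cover.
\end{proof}

The bound in Proposition \ref{prop: coneray} is used twice: first to verify the hypothesis of Theorem \ref{thm: folding}, and then to contradict its conclusion.

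\begin{theorem}\label{thm: cone}
Let $X$ be a tree-like continuum which contains no simple triod. Then $\Cone(X)$ has the fixed point property.
\end{theorem}

\begin{proof}
Suppose not, and take $\epsilon$, $\gamma$ and $N(\delta)$ as in Proposition \ref{prop: coneray}. Since $\gamma$ has no limit, there is $\rho\in(0,\epsilon)$ such that $\diam\gamma[t,\infty)>\rho$ for all $t$. Starting with $u_0=0$, choose $u_{n+1}>u_n$ with $\diam\gamma[u_n,u_{n+1}]=\rho$. By continuity of $\gamma$, we have $u_n\to\infty$. The conclusion of Proposition \ref{prop: coneray} is unaffected by reparametrising $[0,\infty)$, so we may assume that
\begin{equation}\label{eq: unit}
\diam\gamma[n,n+1]=\rho\qquad\text{for all integers }n\geq0.
\end{equation}

As $\rho<\epsilon$, we have $\{n\}\times[n,n+1]\subseteq\DD_\epsilon$. Hence, for every $\delta>0$, the continuum $\gamma[n,n+1]$ is a union of at most $N(\delta)$ subcontinua of diameter less than $\delta$. This bound does not depend on $n$. So every limit point of $(\gamma[n,n+1])_n$ is a union of at most $N(\delta)$ subcontinua of diameter at most $\delta$. Such a limit point is locally connected, and is therefore an arc by Lemma \ref{lemma: arcs}(i). Thus \eqref{eq: limits} holds.

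Apply Theorem \ref{thm: folding} with $k=N(\rho)+2$. Two of the resulting points $s_1,\ldots,s_k$ lie in a common interval $I\subseteq[0,\infty)$ with $\diam\gamma(I)<\rho$. They are more than $2$ apart, so $I$ contains $[n,n+1]$ for some integer $n$. This contradicts \eqref{eq: unit}.
\end{proof}

Recall that a \emph{triod} is a continuum containing a subcontinuum whose complement is the union of three non-empty, mutually separated sets. A continuum is \emph{atriodic} if it contains no triod. Since a simple triod is a triod, we obtain the following.

\begin{cor}\label{cor: OR}
The cone over every atriodic tree-like continuum has the fixed point property. In particular, this holds for the atriodic tree-like continuum without the fixed point property constructed in \cite{OR80}.
\end{cor}

\begin{remark}
The corollary does not extend to suspensions. If $f\colon X\to X$ has no fixed point, then $(x,h)\mapsto(f(x),1-h)$ induces a fixed-point-free map of the suspension of $X$.
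\end{remark}

\section{Hyperspaces of arc continua}\label{sect: hyperspaces}

Throughout this section, $X$ is a tree-like arc continuum which is not an arc, and $\mu$ is a Whitney map on $C(X)$. Since a simple triod properly contains another one, $X$ contains no simple triod.

Let $L$ be an arc component of $X$ and $\gamma\colon J\to L$ be as in Lemma \ref{lemma: arcs}. Every proper subcontinuum of $X$ is strictly contained in another one, so $L$ is not an arc and $J$ is unbounded. If $[t,\infty)\subseteq J$, then the closure of $\gamma[t,\infty)$ is a subcontinuum which is not an arc, so it equals $X$. Hence
\begin{equation}\label{eq: dense}
\mu(\gamma[t,t'])\to1\qquad\text{as }t'\to\infty,
\end{equation}
and similarly at $-\infty$.

Let $\mathcal S$ be the set of arcs in $L$, and define $m\colon\mathcal S\to J$ by $m(\gamma[a,b])=(a+b)/2$. Two members of $\mathcal S$ with the same value of $m$ are nested. So a member of $\mathcal S$ is determined by the values of $m$ and $\mu$, which will play the roles of the two coordinates on the cone.

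If $\mathcal F\subseteq C(X)$ is connected, then the closure of $\bigcup\mathcal F$ is a continuum. If moreover $\mathcal F$ lies in a sufficiently small neighbourhood of a proper subcontinuum, then this closure is proper, and hence an arc. It follows that for any map $\Gamma\colon[0,1]^2\to C(X)$, the set $\Gamma^{-1}(\mathcal S)$ is open and closed in $\{\Gamma\neq X\}$, and $m\circ\Gamma$ is continuous on it.

The vertical segments of the cone have no canonical counterpart in $C(X)$. We replace them by the growing arcs traced out by the two walkers.

\begin{prop}\label{prop: hyperray}
Suppose that $g\colon C(X)\to C(X)$ has no fixed point. Then there are $\epsilon>0$, $h_2<1$ and an arc component $\gamma\colon J\to L$ with $[0,\infty)\subseteq J$ for which the following holds. For every $(t,s)\in\DD_\epsilon$ there are arcs $A,B\subseteq\gamma[0,\infty)$ with
\[
\gamma(t)\in A,\qquad\gamma(s)\in B,\qquad g(A)\subseteq B,\qquad\mu(B)<h_2.
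\]
\end{prop}

\begin{proof}
For $h_1<1$, the set $\{A:\mu(A)\geq h_1\}$ is a continuum, and it shrinks to $\{X\}$ as $h_1\to1$. Since $g(X)\neq X$, we can choose $h_1$ such that the continuum
\[
E_0=\bigcup\{g(A):\mu(A)\geq h_1\}
\]
satisfies $\mu(E_0)<h_1$. Then $E_0$ is an arc. Let $\gamma\colon J\to L$ be its arc component. Fix $h_2\in(h_1,1)$, and choose $\epsilon>0$ such that
\begin{equation}\label{eq: hyperepsilon}
d_H(A,B)<\epsilon\quad\implies\quad g(A)\neq B\ \text{ and }\ |\mu(A)-\mu(B)|<h_2-h_1.
\end{equation}

Given paths $a,b\colon[0,1]\to J$, write $A_\lambda=\gamma(a[0,\lambda])$ and $B_\lambda=\gamma(b[0,\lambda])$. Call the pair $(a,b)$ \emph{admissible} if $\mu(A_1),\mu(B_1)\geq h_1$ and $d(\gamma(a(\lambda)),\gamma(b(\lambda)))<\epsilon$ for all $\lambda$. In this case, $d_H(A_\lambda,B_\lambda)<\epsilon$ for all $\lambda$. Put $\eta(\lambda)=\mu(g(A_\lambda))$ if $g(A_\lambda)\in\mathcal S$, and $\eta(\lambda)=1$ otherwise. Define
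\[
F_{a,b}(\lambda)=\Big(\big(h_2-\eta(\lambda)\big)_+\big(m(B_\lambda)-m(g(A_\lambda))\big),\ \eta(\lambda)-\mu(B_\lambda)\Big),
\]
where the first coordinate is $0$ if $g(A_\lambda)\notin\mathcal S$. By the discussion before the proposition, this is a path, and it varies continuously along homotopies of admissible pairs.

If $\mu(A_\lambda)\geq h_1$, then $g(A_\lambda)\subseteq E_0$ and $\eta(\lambda)<h_1$. Otherwise, $\mu(B_\lambda)<h_2$ by \eqref{eq: hyperepsilon}. In either case,
\begin{equation}\label{eq: hyperlow}
\eta(\lambda)\leq\mu(B_\lambda)\quad\implies\quad\eta(\lambda)<h_2.
\end{equation}
Thus $F_{a,b}(\lambda)=0$ would imply that $g(A_\lambda)$ and $B_\lambda$ have the same values of $m$ and $\mu$, contrary to \eqref{eq: hyperepsilon}. Since $\mu(B_0)=0$ and $\eta(1)<h_1\leq\mu(B_1)$, the path $F_{a,b}$ is descending.

All admissible pairs of the form $(a,a)$ are homotopic through such pairs. Indeed, by \eqref{eq: dense} there is a compact interval $I\subseteq J$ with $\mu(\gamma(I))\geq h_1$. We can gradually prolong $a$ until it ends with a traversal of $I$ from left to right, and then gradually delete everything before this traversal. So these pairs have a common crossing number. Reversing the parametrisation if necessary, we may assume by Lemma \ref{lemma: crossing}(i) that it is non-zero.

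Suppose that $J$ has a largest element $e$. Take an admissible pair $(a,a)$ with $a$ decreasing and $a(0)=e$. Any $B\in\mathcal S$ with $\mu(B)=\mu(A_\lambda)$ satisfies $m(B)\leq m(A_\lambda)$, because $A_\lambda=\gamma[a(\lambda),e]$ cannot properly contain $B$. Then Lemma \ref{lemma: crossing}(ii) gives $w(F_{a,a})=0$, a contradiction. Hence $J$ is unbounded above. After a translation, we may assume that $\gamma^{-1}(E_0)\subseteq(-\infty,0)$.

Now let $(t,s)\in\DD_\epsilon$. Follow a path in $\DD_\epsilon$ from $(t,s)$ to the diagonal, and then move to the right along the diagonal until this last part alone traces out an arc with Whitney value at least $h_1$. This gives an admissible pair $(a,b)$ of paths in $[0,\infty)$ with $a(0)=t$ and $b(0)=s$. Gradually deleting the first part shows that $w(F_{a,b})\neq0$.

As $g(A_1)\subseteq E_0$, the first coordinate of $F_{a,b}(1)$ is positive. By Lemma \ref{lemma: crossing}(iii) and \eqref{eq: hyperlow}, there is $\lambda$ such that $g(A_\lambda)\in\mathcal S$, $m(g(A_\lambda))=m(B_\lambda)$ and $\mu(g(A_\lambda))<\mu(B_\lambda)$. Hence $g(A_\lambda)\subseteq B_\lambda$. Since $B_\lambda$ is disjoint from $E_0$, we must have $\mu(A_\lambda)<h_1$, and therefore $\mu(B_\lambda)<h_2$. So $A=A_\lambda$ and $B=B_\lambda$ are as required.
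\end{proof}

\begin{theorem}\label{thm: hyperspace}
Let $X$ be a tree-like arc continuum. Then $C(X)$ has the fixed point property.
\end{theorem}

\begin{proof}
If $X$ is an arc, then $C(X)$ is a disc or a point. So assume that $X$ is not an arc, and that $g\colon C(X)\to C(X)$ has no fixed point. Take $\epsilon$, $h_2$ and $\gamma$ as in Proposition \ref{prop: hyperray}, and fix $h_3\in(h_2,1)$. By \eqref{eq: dense}, we can reparametrise so that $\mu(\gamma[n,n+1])=h_3$ for all integers $n\geq0$. Every limit point of these arcs is a proper subcontinuum, so \eqref{eq: limits} holds. Moreover,
\begin{equation}\label{eq: short}
0\leq a\leq b\ \text{ and }\ \mu(\gamma[a,b])<h_3\quad\implies\quad b-a<2.
\end{equation}

By uniform continuity of $g$ and $\mu$, there is $\delta>0$ with the following property. If $\mathcal F\subseteq C(X)$ is connected, has diameter at most $\delta$, and contains some $A$ with $\mu(g(A))<h_2$, then the closure of $\bigcup g(\mathcal F)$ has Whitney value less than $h_3$. By compactness, there is also $N\in\mathbb N$ such that any two nested subcontinua whose Whitney values differ by at most $1/N$ are at distance at most $\delta$.

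Let $t\geq0$. The arcs containing $\gamma(t)$ are the sets $\gamma[t',t]\cup\gamma[t,t'']$. Divide the range of $t'$ into at most $N$ intervals on each of which $\mu(\gamma[t',t])$ varies by at most $1/N$, and do the same for $t''$. This divides the arcs containing $\gamma(t)$ into at most $N^2$ connected families of diameter at most $\delta$.

Apply Theorem \ref{thm: folding} with $k=N^2+6$ to obtain $t,s_1,\ldots,s_k$. Let $A_i$ and $B_i$ be the arcs given by Proposition \ref{prop: hyperray} for $(t,s_i)$. There are $i\neq j$ such that $A_i$ and $A_j$ belong to the same family $\mathcal F$. The closure $G$ of $\bigcup g(\mathcal F)$ is then an arc in $L$ with $\mu(G)<h_3$, and it contains $g(A_i)\subseteq B_i$ and $g(A_j)\subseteq B_j$. So the interval $\gamma^{-1}(G)\cap[0,\infty)$ meets both $\gamma^{-1}(B_i)$ and $\gamma^{-1}(B_j)$, which contain $s_i$ and $s_j$ respectively. Each of these three intervals has length less than $2$ by \eqref{eq: short}. Hence $|s_i-s_j|<6<k$, a contradiction.
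\end{proof}

\begin{remark}
The proof uses the hypothesis on proper subcontinua to give the coordinates $m$ and $\mu$ on $\mathcal S$, and to verify \eqref{eq: limits}. Such coordinates are not available in a general atriodic continuum, and we have not been able to decide the following.
\end{remark}

\begin{question}
Does $C(X)$ have the fixed point property for every atriodic tree-like continuum $X$?
\end{question}

\end{document}
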